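# Deconvolution of a Density Without an Error Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We estimate the density of a latent variable from $n$ units, each measured $k$ times. Within a unit, the errors are assumed only to be i.i.d. with mean zero and variance at most $\sigma^2$. Their law is unknown, may change from unit to unit, may depend on the latent value, and may be discrete, skewed or heavy-tailed. We determine the minimax mean integrated squared error over Sobolev balls, up to constants, for all $n$, $k$ and $\sigma\le1$. It is the minimax risk for known normal errors plus one explicit term that does not involve $n$. When $k/\log n\to\infty$, the two risks are asymptotically equal, leading constant included. For fixed $\sigma$, the threshold $\log n$ is sharp. Estimators that use only the unit means lose a power of $k$. The optimal estimator evaluates the de Boor–Fix functional of spline theory at the median of each unit. We also obtain the optimal budget rate for nested simulation and root-$n$ inference on the distribution function.

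## 1 Introduction

Kent and Ruppert (2022) supplied rates of convergence for the smoothness-penalized deconvolution (SPeD) estimator of Yang et al. (2020). Like most theory since Stefanski and Carroll (1990) and Fan (1991), theirs requires an error that is independent of the target variable and has a known density. Their application shows the gap between this requirement and practice. The data are six cytotoxicity readings on each of 313 bacterial isolates, the error law is unknown, and a common normal law is substituted for it. They also note the lack of theory for methods that let the error depend on the true value (Staudenmayer et al., 2008; Sarkar et al., 2014).

This paper determines what is lost by having no error model at all.

Let $P_1,\dots,P_n$ be i.i.d. random probability distributions on $\mathbb R$, one for each unit. Given these, we observe independent replicates $Y_{ij}\sim P_i$, $j=1,\dots,k$. Writing $X_i$ for the mean of $P_i$, we have
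$$Y_{ij}=X_i+\varepsilon_{ij},$$
and we wish to estimate the density $f$ of $X_i$. The same structure arises in dietary surveys, in panel data with heterogeneous effects, and in nested simulation, where $X_i$ is a conditional expectation.

We write $\tilde u(\omega)=\int e^{-i\omega x}u(x)\,dx$ and call the support of $\tilde u$ the spectrum of $u$. The $L_2(\mathbb R)$ norm is $\|u\|$, and $\|u\|_s^2=(2\pi)^{-1}\int|\omega|^{2s}|\tilde u|^2$. The $\mathrm N(0,t^2)$ density is $g_t$. Fix $s,L>0$ and let
$$R=\inf_{f_n}\ \sup\ \mathbb E\|f_n-f\|^2,$$
where the supremum is over all laws of $P_1$ with $\|f\|_s\le L$ and $\operatorname{Var}(P_1)\le\sigma^2$ almost surely. Let $R_{\mathrm N}\le R$ be the corresponding risk when it is known that $P_i=\mathrm N(X_i,\sigma^2)$. Put $\tau=\sigma/\sqrt k$ and $m=\lceil k/2\rceil$.

Theorem 7 shows that, for all $n,k\ge1$ and $0<\sigma\le1$,
$$R_{\mathrm N}\asymp n^{-\frac{2s}{2s+1}}+\Big\{\frac{\tau^2}{\log(e+n\tau^{2s+1})}\Big\}^{s},\qquad R\asymp R_{\mathrm N}+\Big(\frac\sigma k\Big)^{\frac{4ms}{2m+s}},\tag{1}$$
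with constants depending only on $s$ and $L$. Theorem 8 shows that
$$R/R_{\mathrm N}\to1\qquad\text{whenever } n\to\infty\text{ and }k/\log n\to\infty .\tag{2}$$
Thus, beyond $\log n$ replicates, knowing that the errors are normal, homoscedastic and independent of $X$ does not improve even the leading constant of the minimax risk. The same is then true of every model lying between the two, including those with an unknown bounded variance function. For fixed $\sigma$, (1) has three regimes.

| Replicates | Order of $R$ |
|---|---|
| $k\le\log n$ | $k^{-2s}$ |
| $\log n\le k\le n^{2/(2s+1)}$ | $\{k\log(e+nk^{-s-1/2})\}^{-s}$ |
| $k\ge n^{2/(2s+1)}$ | $n^{-2s/(2s+1)}$ |

Earlier work with replicates puts structure on the errors. Li and Vuong (1998) and Delaigle et al. (2008) take them independent of $X$. McIntyre and Stefanski (2011) allow unequal variances but assume normality. Hu and Schennach (2008) obtain identification under dependence from injectivity conditions. Steckley and Henderson (2003), Steckley et al. (2016) and Jochmans and Weidner (2018) let $k$ grow and expand the bias to a fixed order in $1/k$, which requires regularity of the noise and of its conditional variance.

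The closest minimax results concern binomial mixtures, where $P_i$ is known once $X_i$ is. Tian et al. (2017) and Vinayak et al. (2019) found the Wasserstein rates $1/k$ and $(k\log n)^{-1/2}$. Lee et al. (2025) anticipated three regimes for a smooth binomial mixing density, and Lee and Kennedy (2026) determined its pointwise minimax rates. Bounded data can be reduced to the binomial case by random rounding. That reduction replaces $\sigma$ by the range of the data, so it yields neither (1) nor (2), and it is unavailable for unbounded data. The normal benchmark $R_{\mathrm N}$ is of a classical kind (Pinsker, 1980; Fan, 1992; Efromovich, 1997; Delaigle, 2008). We derive it because we need uniformity in $\tau$.

Our main tool is an estimator of $\phi(X)$ from the replicates of one unit. For odd $k$, its bias is at most
$$\frac{\sigma^{k+1}\,\|\phi^{(k+1)}\|_\infty}{2\,k!}$$
under every distribution with variance at most $\sigma^2$. It is a Taylor expansion in which powers are replaced by U-statistics. Such expansions are familiar in functional estimation (Nemirovski, 2000; Zhou et al., 2021; Chang and Kuchibhotla, 2026), and the expansion of full order is the dual functional of de Boor and Fix (1973). The new step is to expand about the median of the same observations. The remainder is then controlled, to order $k+1$, by the variance alone.

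Section 2 describes two obstructions and Section 3 collects the assumptions. Section 4 constructs the estimator, Section 5 establishes (1) and (2), and Section 6 treats computation and two applications. Supporting facts and two longer proofs are in the appendices.

## 2 Ill-Posedness of the Problem

The three terms in (1) are $T_1^{-2s}$, $T_2^{-2s}$ and $T_3^{-2s}$, where, with $N=n\tau^{2s+1}$,
$$T_1=n^{\frac1{2s+1}},\qquad T_2=\tau^{-1}\sqrt{\log(e+N)},\qquad T_3=(k/\sigma)^{\frac{2m}{2m+s}}.$$
Each is at least one, since $\sigma\le1$, and
$$(T_3\sigma/k)^{2m}=T_3^{-s}.\tag{3}$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $s$ and $L$. In this section $f_0$ is a fixed density with spectrum in $[-1,1]$ and $\|f_0\|_s\le L/2$, such as a dilated Fejér kernel.

The first obstruction is that $f$ is not identified.

**Proposition 1.** *There are two laws in the model that give the data the same distribution and whose densities satisfy $\|f_+-f_-\|\ge cT_3^{-s}$. Hence $R\ge cT_3^{-2s}$ for every $n$.*

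*Proof.* Fact A.2 provides $D>0$, $T\in[T_3,4\pi T_3]$ and a finitely supported signed measure $\nu$ on $[0,D]$, of total variation one, such that

- $\nu$ annihilates polynomials of degree at most $k$;
- $z(D-z)\le\sigma^2$ on the support of $\nu$;
- $|\tilde\nu|\ge T_3^{-s}/(16e)$ on $[T,T+1]$.

Let $P_{a,z}$ put mass $1-z/D$ at $a$ and mass $z/D$ at $a+D$. Its mean is $a+z$ and its variance is $z(D-z)$. For $0<\theta\le1$, draw $(a,z)$ from one of the two probability measures
$$f_0(a)\,\{|\nu|(dz)\pm\theta\cos(Ta)\,\nu(dz)\}\,da .$$
Since $P_{a,z}^{\otimes k}$ is a polynomial of degree at most $k$ in $z$, the law of the replicates does not depend on the sign.

The density of $X$ is $f_\pm=f_0*|\nu|\pm\theta u$, where $u=\{f_0\cos(T\cdot)\}*\nu$. Plancherel's theorem gives $\|u\|_s\le(2T)^s\|u\|$ and
$$\|u\|\ge\tfrac12\|f_0\|\min_{[T,T+1]}|\tilde\nu|\ge cT_3^{-s}.$$
Take $\theta=\min\{1,L/(2(2T)^s\|u\|)\}$. Then $\|f_\pm\|_s\le L$, and $\|f_+-f_-\|=\min\{2\|u\|,L(2T)^{-s}\}\ge cT_3^{-s}$. ∎

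The second obstruction concerns the usual practice of averaging the replicates and deconvolving the averages $\bar Y_i$.

**Proposition 2.** *Every estimator that depends on the data only through $\bar Y_1,\dots,\bar Y_n$ has maximal risk at least $c(\sigma^2/k)^{2s/(s+2)}$. This remains true if the estimator is given the marginal law of the errors.*

*Proof.* Let $T=2\tau^{-2/(s+2)}$, $\psi=f_0\cos(T\cdot)$ and $p_\pm=f_0\pm\theta\psi$, with $0<\theta\le1$. With probability $1/2$, let $X\sim p_\pm$ and $P=\mathrm N(X,\sigma^2)$. Otherwise let $X\sim p_\mp*g_\tau$ and let there be no error. For both signs the errors have the same marginal law, and $\bar Y$ has density $f_0*g_\tau$. The density of $X$ is
$$f_\pm=\tfrac12(f_0+f_0*g_\tau)\pm\tfrac\theta2(\psi-\psi*g_\tau).$$
The spectrum of $\psi$ lies in $T/2\le|\omega|\le2T$, and $T\tau\le2$. On this spectrum, $1-\tilde g_\tau\asymp T^2\tau^2\asymp T^{-s}$. For a small constant $\theta$ we therefore have $\|f_\pm\|_s\le L$ and $\|f_+-f_-\|\ge cT^{-s}$. ∎

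For fixed $\sigma$ and $k\le n^{2/(2s+1)}$, (1) gives $R\le Ck^{-s}$. Since $2s/(s+2)<s$, kernel, deconvoluting kernel and SPeD estimators applied to the means all lose a power of $k$.

## 3 Assumptions

The upper bounds use two assumptions.

- **(F)** The density of $X$ satisfies $\|f\|_s\le L$.
- **(G)** Given $P$, the replicates are i.i.d. with mean $X$ and variance $v\le\sigma^2\le1$.

Assumption (G) is in force throughout. Since $|\tilde f|\le1$, (F) implies $\|f\|^2\le1+L^2$. We assume no tail condition on $f$, no error moment beyond the second, and no regularity in the way $P$ depends on $X$.

## 4 The Estimator

Consider one unit. Let $q=2m-1$, which is $k$ or $k-1$ and is at least $k/2$. We use the replicates $Y_1,\dots,Y_q$ and denote their median by $M$. Put $(q)_r=q!/(q-r)!$, and let $S_r(u)$ be the $r$th elementary symmetric polynomial in $Y_1-u,\dots,Y_q-u$.

**Definition 1.** For a smooth function $\phi$, the *de Boor–Fix functional* at $u$ is
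$$\Lambda_u\phi=\sum_{r=0}^q\frac{\phi^{(r)}(u)\,S_r(u)}{(q)_r}.$$
Given a cutoff $T>0$, let $A$ be the event that at least $m$ replicates lie within $q/T$ of $M$, and set
$$Z^T\phi=\mathbf 1_A\,\Lambda_M\phi .$$

So a unit contributes zero when its median absolute deviation exceeds $q/T$. This screen controls the variance under heavy tails.

**Definition 2.** Let $e_\omega(x)=e^{-i\omega x}$, and let $W:\mathbb R\to[0,1]$ be an even filter vanishing outside $[-T,T]$. The estimate $f_n^W$ is given by
$$\tilde f_n^W(\omega)=W(\omega)\,\frac1n\sum_{i=1}^nZ_i^Te_\omega ,$$
where $Z_i^T$ is computed from unit $i$. Its target $f^W$ has Fourier transform $W\tilde f$. When $W=\mathbf 1_{[-T,T]}$ we write $f_n^T$ and $f^T$.

### 4.1 Representations of the estimator

The statistic $\Lambda_X\phi$ is unbiased for $\phi(X)$ but cannot be computed. The next theorem shows that little is lost in moving from $X$ to $M$. We write $\mathbb E_P$ for expectation given $P$.

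**Theorem 3** (Representing the estimator). *Let $\phi$ have $2m$ continuous derivatives.*

*(i) We have $\mathbb E_P\Lambda_X\phi=\phi(X)$ and*
$$\mathbb E_P|\Lambda_X\phi|^2=\sum_{r=0}^q\frac{v^r|\phi^{(r)}(X)|^2}{r!\,(q)_r}.$$

*(ii) We have $\Lambda_M\phi-\Lambda_X\phi=\int\phi^{(2m)}(u)\rho(u)\,du$, where*
$$\rho(u)=\frac{\mathbf 1\{X<u<M\}-\mathbf 1\{M<u<X\}}{q!}\prod_{j=1}^q(Y_j-u).$$

*(iii) Let $w_P(u)=\min\{\mathbb E_P(Y_1-u)_+,\ \mathbb E_P(u-Y_1)_+\}$. This function is nondecreasing to the left of $X$, nonincreasing to the right, and has integral $v/2$. Moreover,*
$$\mathbb E_P|\rho(u)|\le\frac{v^{m-1}}{q!}\,w_P(u).$$

*(iv) Consequently, $\mathbb E_P|\Lambda_M\phi-\Lambda_X\phi|\le v^m\|\phi^{(2m)}\|_\infty/(2\,q!)$.*

*Proof.* **(i)** The products $\prod_{j\in S}(Y_j-X)$, $S\subset\{1,\dots,q\}$, are orthogonal and have second moments $v^{|S|}$. It remains to note that $\binom qr/(q)_r^2=1/\{r!\,(q)_r\}$.

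**(ii)** Since $S_r'=-(q-r+1)S_{r-1}$, the derivative of $\Lambda_u\phi$ telescopes:
$$\frac{d}{du}\Lambda_u\phi=\frac{\phi^{(q+1)}(u)}{q!}\prod_{j=1}^q(Y_j-u).$$
Integrate from $X$ to $M$, and recall that $q+1=2m$.

**(iii)** Take $u>X$; the other side is symmetric. Put $a=\mathbb E_P(Y_1-u)_+$ and $b=\mathbb E_P(u-Y_1)_+$. Then $b-a=u-X>0$, so $w_P(u)=a$. This is nonincreasing in $u$, and its integral over $(X,\infty)$ is $\mathbb E_P(Y_1-X)_+^2/2$. Also
$$4ab=(\mathbb E_P|Y_1-u|)^2-(u-X)^2\le v,$$
which is a form of the inequality of Scarf (1958). Now $M>u$ exactly when at least $m$ replicates exceed $u$. By independence,
$$q!\,\mathbb E_P|\rho(u)|=\sum_{j=m}^q\binom qja^jb^{q-j}\le4^{m-1}a^mb^{m-1}\le v^{m-1}a .$$

**(iv)** Combine (ii) and (iii). ∎

*Remark.* The median is used in the last display. It guarantees more small factors $a$ than large factors $b$, so every $b$ can be paired with an $a$.

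### 4.2 Decomposing the error

We next account for the screen and convert the bias bound into an $L_2$ bound.

**Lemma 4.** *There is an absolute constant $C_0\ge1$ with the following property. Suppose that $C_0T\sigma\le q$, and put $\beta=(C_0T\sigma/q)^m$. If $\|\phi^{(r)}\|_\infty\le T^r$ for $0\le r\le2m$, then*

*(i) $\mathbb E|Z^T\phi-\Lambda_X\phi|^2\le\beta^2$;*

*(ii) $|\mathbb EZ^T\phi-\mathbb E\phi(X)|\le\beta^2$.*

*Furthermore,*

*(iii) $\displaystyle\frac1{2\pi}\int_{-T}^T|\mathbb EZ^Te_\omega-\tilde f(\omega)|^2\,d\omega\le\beta^4\|f\|^2$.*

*Proof.* Constants in this proof are absolute. Put $\ell=q/T$, $\eta=\sigma/\ell\le1$ and $x_j=|Y_j-X|/\ell$, so that $\mathbb E_Px_j^2\le\eta^2$. By Fact A.1, $(q)_r\ge(q/e)^r$. Hence, for all $u$,
$$|\Lambda_u\phi|\le\sum_{r=0}^q\frac{T^r|S_r(u)|}{(q)_r}\le e^q\prod_{j=1}^q\Big(1+\frac{|Y_j-u|}\ell\Big).\tag{4}$$
For each of the at most $4^m$ sets $S$ of $m$ indices, let
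$$U_S=\prod_{j\in S}x_j\prod_{j\notin S}(1+x_j).$$
Independence and the inequality $x\mathbf 1\{x>1/2\}\le2x^2$ give
$$\mathbb E_PU_S^2\le4^m\eta^{2m},\qquad \mathbb E_P\big[U_S\mathbf 1\{\min_{j\in S}x_j>\tfrac12\}\big]\le4^m\eta^{2m}.\tag{5}$$

**(i)** By (5), it suffices to show that $|Z^T\phi-\Lambda_X\phi|\le C^m\max_SU_S$. Let $d=|M-X|/\ell$. There are three cases.

*The event $A$ fails.* Any interval containing $m$ replicates contains $M$. So if $m$ of the $x_j$ were at most $1/2$, then $A$ would hold. Hence there is a set $S$ on which $x_j>1/2$, and
$$\prod_{j=1}^q(1+x_j)\le3^mU_S.\tag{6}$$
Here $Z^T\phi=0$, and (4) gives $|\Lambda_X\phi|\le e^q3^mU_S$.

*The event $A$ holds and $d\le2$.* By symmetry assume $M\ge X$, and let $S$ index the $m$ largest replicates. For $u\in[X,M]$ we have $|Y_j-u|\le\ell x_j$ when $j\in S$, and $|Y_j-u|\le2\ell(1+x_j)$ otherwise. Theorem 3(ii) yields
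$$|\Lambda_M\phi-\Lambda_X\phi|\le2^m\frac{(T\ell)^{q+1}}{q!}U_S\le2^mqe^qU_S .$$

*The event $A$ holds and $d>2$.* Let $S$ index $m$ replicates within $\ell$ of $M$. For $j\in S$ we have $x_j\ge d-1>1$, so $1+d\le3x_j$. By (4),
$$|\Lambda_M\phi|\le e^q2^m(1+d)^{m-1}\prod_{j\notin S}(1+x_j)\le e^q6^mU_S,\qquad|\Lambda_X\phi|\le e^q2^mU_S .$$

**(ii)** Write
$$Z^T\phi-\Lambda_X\phi=\mathbf 1_A\int\phi^{(2m)}\rho\ -\ \mathbf 1_{A^c}\Lambda_X\phi .\tag{7}$$
By Theorem 3(iv), the first term has mean absolute value at most $(T\sigma)^{2m}/q!\le qe^q\eta^{2m}$. For the second, (4)–(6) give
$$\mathbb E_P\Big[\mathbf 1_{A^c}\sum_{r=0}^q\frac{T^r|S_r(X)|}{(q)_r}\Big]\le C^m\eta^{2m}.\tag{8}$$
Since $\mathbb E\Lambda_X\phi=\mathbb E\phi(X)$, this proves (ii).

**(iii)** Take expectations in (7) with $\phi=e_\omega$:
$$\mathbb EZ^Te_\omega-\tilde f(\omega)=(-i\omega)^{2m}\tilde p(\omega)-\sum_{r=0}^q(-i\omega)^r\,\widetilde{fb_r}(\omega),$$
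where $p(u)=\mathbb E[\mathbf 1_A\rho(u)]$ and $b_r(x)=\mathbb E[\mathbf 1_{A^c}S_r(X)\mid X=x]/(q)_r$. By (8), $T^r\|fb_r\|\le C^m\eta^{2m}\|f\|$ for each $r$.

By Theorem 3(iii), $|p|\le\sigma^{2m-2}\bar w/q!$, where $\bar w=\mathbb Ew_P$. For nonnegative $\psi\in L_2$, let $\psi^*(x)$ be the supremum of the averages of $\psi$ over intervals containing $x$. The Hardy–Littlewood inequality states that $\|\psi^*\|\le C\|\psi\|$. The nonempty upper level sets of $w_P$ are intervals containing $X$, so $\int\psi w_P\le\psi^*(X)\,v/2$. Therefore
$$\int\psi\bar w\le\frac{\sigma^2}2\int\psi^*f\le C\sigma^2\|\psi\|\,\|f\|.$$
By duality, $\|\bar w\|\le C\sigma^2\|f\|$, whence $T^{2m}\|p\|\le Cqe^q\eta^{2m}\|f\|$. Plancherel's theorem and the triangle inequality give (iii) when $C_0$ is large enough. ∎

Theorem 3(i) bounds $\mathbb E|\Lambda_Xe_\omega|^2$ by
$$V(\omega)=\sum_{r=0}^q\frac{(\omega\sigma)^{2r}}{r!\,(q)_r}.$$
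Lemma 4(i), Lemma 4(iii) and the independence of the units now give the following.

**Corollary 5.** *If $C_0T\sigma\le q$, then*
$$\|\mathbb Ef_n^W-f^W\|\le\beta^2\|f\|,\qquad \mathbb E\|f_n^W-\mathbb Ef_n^W\|^2\le\frac1{2\pi n}\int W^2\,(\sqrt V+\beta)^2 .$$
*In particular, since $1\le V(\omega)\le e^{6\omega^2\tau^2}$ by Fact A.1,*
$$\mathbb E\|f_n^T-f^T\|^2\le\beta^4\|f\|^2+\frac{4T}{\pi n}\,e^{6T^2\tau^2}.\tag{9}$$

*Remark.* For large $k$, $V(\omega)$ is close to $e^{\omega^2\tau^2}=\tilde g_\tau(\omega)^{-2}$, the variance inflation in normal deconvolution. This factor emerges from the second moment of a U-statistic, with no appeal to a central limit theorem.

## 5 Asymptotics

### 5.1 Rates of Convergence

We need a lower bound under normal errors. For use in Section 6, it allows sequential designs, in which the next unit to be measured is chosen from the data so far.

**Lemma 6.** *Let $P_i=\mathrm N(X_i,\sigma^2)$. Consider any design, possibly sequential, that takes a fixed total number of measurements, $k_i$ of them on unit $i$. For $0<\delta<1/4$ there are positive constants $c_\delta,C_\delta$, depending only on $\delta,s,L$, with the following property. If $T\ge C_\delta$ and the design always satisfies*
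$$\sum_{i:\,k_i\ge1}e^{-T^2\sigma^2/k_i}\le c_\delta T^{2s+1},$$
*then every estimator has maximal risk under (F) at least $(1-\delta)^3(1+3\delta)^{-2s}L^2T^{-2s}$.*

The proof is in Appendix B.1.

**Theorem 7** (Minimax rate). *For all $n,k\ge1$ and $0<\sigma\le1$,*
$$R\asymp\min(T_1,T_2,T_3)^{-2s},\qquad R_{\mathrm N}\asymp\min(T_1,T_2)^{-2s},$$
*with constants depending only on $s$ and $L$. The first rate is attained by $f_n^T$ with $T=c_0\min(T_1,T_2,T_3)$, where $c_0=1/(4C_0)$.*

*Proof.* **Upper bounds.** Let $T_0=\min(T_1,T_2)$ and $y=T_0\tau$. Then $y^{2s+1}\le N$ and $y^2\le\log(e+N)$. Treating $N\le1$ and $N>1$ separately, we find
$$\frac{T_0^{2s+1}e^{T_0^2\tau^2/2}}n=\frac{y^{2s+1}e^{y^2/2}}N\le C.\tag{10}$$
Let $T_*=\min(T_0,T_3)$ and $T\le c_0T_*$. Since $q\ge k/2$,
$$\frac{C_0T\sigma}q\le\frac{T}{c_0T_*}\cdot\frac{T_3\sigma}k\le1 .$$
By (3), $\beta^4\le\{T/(c_0T_*)\}\,T_3^{-2s}$. Also $6c_0^2\le1/2$, and (10) remains true with $T_*$ in place of $T_0$. So (9) gives
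$$\mathbb E\|f_n^T-f^T\|^2\le C\,\frac T{T_*}\,T_*^{-2s}\qquad(T\le c_0T_*).\tag{11}$$
Adding $\|f^T-f\|^2\le L^2T^{-2s}$ and taking $T=c_0T_*$ proves the upper bound for $R$.

Under known normal errors, divide the empirical Fourier transform of the $\bar Y_i$ by $\tilde g_\tau$ on $[-T,T]$. The risk is at most $L^2T^{-2s}+Te^{T^2\tau^2}/(\pi n)$. For $T=T_0/2$ this is at most $CT_0^{-2s}$, by (10).

**Lower bounds.** Let $T=KT_0$ with $K\ge1$. If $T_0=T_1$, then $n=(T/K)^{2s+1}$. If $T_0=T_2$, then
$$ne^{-T^2\tau^2}\le n/N=\tau^{-2s-1}\le(T/K)^{2s+1}.$$
In either case Lemma 6 applies with $\delta=1/5$ and a large constant $K$. Thus $R\ge R_{\mathrm N}\ge cT_0^{-2s}$. Proposition 1 gives $R\ge cT_3^{-2s}$. ∎

The theorem is informative for small $k$ as well. As $\sigma\to0$, the term $T_3^{-2s}$ is of order $\sigma^{4s/(s+2)}$ for one or two replicates, $\sigma^{8s/(s+4)}$ for three or four, and $\sigma^{12s/(s+6)}$ for five or six.

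**Theorem 8** (No asymptotic price for an unknown error law). *Let $n\to\infty$, with $k$ and $\sigma\in(0,1]$ allowed to depend on $n$.*

*(i) If $k/\log n\to\infty$, then $R/R_{\mathrm N}\to1$, and an estimator $f_n^W$ attains this risk asymptotically. If also $N\to\infty$, then*
$$R\sim L^2\Big(\frac{\sigma^2}{k\log N}\Big)^s .$$

*(ii) If $\sigma$ is fixed, then $R/R_{\mathrm N}$ is bounded if and only if $\liminf k/\log n>0$.*

The proof is in Appendix B.2.

### 5.2 Constrained Solution

The cutoff in Theorem 7 depends on $\sigma$. Constraining the estimate band by band removes this last piece of information about the errors.

Let $I_0=[-1,1]$ and $I_j=\{2^{j-1}<|\omega|\le2^j\}$ for $j\ge1$. Under (F), the component $f_{[j]}$ of $f$ with spectrum in $I_j$ has norm at most $L_j=\max(1,L)\,2^{-(j-1)s}$. Let $u_j$ be the component of $f_n^{2^j}$ with spectrum in $I_j$, and define
$$\mathring f_n=\sum_{j\ge0}\min\{1,L_j/\|u_j\|\}\,u_j .$$

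**Proposition 9.** *The estimator $\mathring f_n$ does not depend on $\sigma$, and its maximal risk is at most $CR$ for all $n$, $k$ and $\sigma\le1$.*

*Proof.* The bands are orthogonal, and the $j$th summand is the projection of $u_j$ onto a ball containing $f_{[j]}$. Its squared error is therefore at most $\min\{\|u_j-f_{[j]}\|^2,4L_j^2\}$. Use (11) when $2^j\le c_0T_*$, and use $4L_j^2$ otherwise. Both geometric sums are at most $CT_*^{-2s}$. ∎

## 6 The Estimator in Practice

### 6.1 Computing the Estimate

The numbers $S_r(M)$ are the coefficients of $\prod_j\{1+(Y_j-M)z\}$ and take $O(k^2)$ operations per unit. With three replicates,
$$\Lambda_M\phi=\phi(M)+(\bar Y-M)\,\phi'(M)-\tfrac16(M-Y_{(1)})(Y_{(3)}-M)\,\phi''(M),$$
and the bias is at most $\sigma^4\|\phi^{(4)}\|_\infty/12$, even when the errors have no third moment.

Any filter may be used. Under normal errors, SPeD with a penalty on the $p$th derivative corresponds to the filter $\tilde g_\tau^2/(\tilde g_\tau^2+\alpha\omega^{2p})$. Truncating it at $T$ and inserting it in Definition 2 gives a version of SPeD to which Corollary 5 applies under (G) alone.

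We have not optimized $C_0$ or studied numerical performance. Adaptation to unknown $s$ and $L$ is also not treated here.

### 6.2 Application to Nested Simulation

In nested simulation the experimenter decides how to divide $\Gamma$ measurements among units.

**Corollary 10.** *Fix $\sigma$. Under (F) and (G), the minimax risk over all estimators and all sequential designs with $\Gamma$ measurements is of order $\Gamma^{-2s/(2s+3)}$. Equal allocation with $k\asymp\Gamma^{2/(2s+3)}$ attains it.*

*Proof.* For the upper bound, take $k=\lfloor\Gamma^{2/(2s+3)}\rfloor$ and $n=\lfloor\Gamma/k\rfloor$ in Theorem 7. For the lower bound, the inequality $e^{-x}\le1/x$ shows that the sum in Lemma 6 is at most $\Gamma/(T\sigma)^2$. Take $T$ to be a large multiple of $\Gamma^{1/(2s+3)}$. ∎

For $s=2$ this is the rate $\Gamma^{-4/7}$ of Steckley and Henderson (2003). It is thus optimal, and a bounded conditional variance suffices to attain it.

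### 6.3 Application to the Distribution Function

Let $F$ be the distribution function of $X$. Let $K$ be a kernel whose Fourier transform is real, even, smooth, supported in $[-1,1]$ and equal to one near zero. Fix $x$, and put
$$\phi(u)=\int_{-\infty}^{T(x-u)}K,\qquad F_n(x)=\frac1n\sum_{i=1}^nZ_i^T\phi .$$

**Corollary 11.** *Fix $\sigma$, and suppose that $F$ has bounded derivatives of orders $1,\dots,\gamma$. If $k\log n/n^{1/\gamma}\to\infty$, then $T$ can be chosen so that*
$$\sqrt n\,\Big\{F_n(x)-\frac1n\sum_{i=1}^n\mathbf 1\{X_i\le x\}\Big\}\to0\quad\text{in mean square.}$$
*In particular, $\sqrt n\{F_n(x)-F(x)\}$ converges in law to $\mathrm N\big(0,F(x)\{1-F(x)\}\big)$.*

*Proof.* Choose $T$ with $T^2/n^{1/\gamma}\to\infty$ and $T^2/k=o(\log n)$. Then $T\sigma/q\to0$, so $\beta\le e^{-k}\le1/n$ eventually. With $C$ depending only on $K$, we have $\|\phi^{(r)}\|_\infty\le CT^r$ for $r\ge0$ and $\|\phi^{(r)}\|^2\le CT^{2r-1}$ for $r\ge1$.

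All moments of $K$ of positive order vanish, so Taylor's theorem gives $\mathbb E\phi(X)=F(x)+O(T^{-\gamma})$. By Lemma 4(ii), the variable $Z^T\phi-\mathbf 1\{X\le x\}$ has mean $o(n^{-1/2})$.

It remains to show that its second moment tends to zero. For $Z^T\phi-\Lambda_X\phi$, use Lemma 4(i). For $\phi(X)-\mathbf 1\{X\le x\}$, use bounded convergence. Finally, Theorem 3(i) gives
$$\mathbb E|\Lambda_X\phi-\phi(X)|^2\le C\|f\|_\infty T^{-1}e^{6T^2\tau^2}=T^{-1}n^{o(1)}\to0.\qquad∎$$

When $f$ has three bounded derivatives, the condition is $k\log n/n^{1/4}\to\infty$. The corrections of Jochmans and Weidner (2018) require $k/n^{1/4}\to\infty$, together with further conditions on the noise and its conditional variance.

## Appendix A. Supporting Facts

**Fact A.1.** *For $0\le r\le q$ we have $q^r/(q)_r\le e^{r^2/q}\le e^r$. With $x=\omega^2\sigma^2/q$, it follows that $V(\omega)\le e^{ex}\le e^{6\omega^2\tau^2}$. If $0<\delta\le1$ and $x\le\delta q/(2e^2)$, then*
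$$V(\omega)\le\exp(e^\delta x)+2^{1-\delta q}.$$

*Proof.* With $u=r/q$,
$$\log\frac{q^r}{(q)_r}\le-q\int_0^u\log(1-t)\,dt=q\{u+(1-u)\log(1-u)\}\le qu^2 .$$
Hence $V\le\sum_{r\le q}x^re^{r^2/q}/r!\le e^{ex}$, and $x\le2\omega^2\tau^2$. The terms with $r\le\delta q$ sum to at most $\exp(e^\delta x)$. Each remaining term is at most $(e^2x/r)^r\le2^{-r}$. ∎

**Fact A.2.** *There exist $D$, $T$ and $\nu$ with the properties listed in the proof of Proposition 1.*

*Proof.* Let $y=T_3\sigma/k\le1$, so that $y^{2m}=T_3^{-s}$ by (3).

*Case 1: $k$ is odd, or $y>1/(16k)$.* Take $D=2\sigma$, and let $\nu$ put mass $(-1)^j\binom{k+1}j2^{-k-1}$ at $jD/(k+1)$ for $0\le j\le k+1$. It annihilates polynomials of degree at most $k$, we have $z(D-z)\le\sigma^2$ on $[0,D]$, and
$$|\tilde\nu(\omega)|=\big|\sin\{\omega\sigma/(k+1)\}\big|^{k+1}.$$
Put $y_1=y^{2m/(k+1)}\le1$. For odd $k$, $y_1=y$. For even $k$, $1\le y_1/y\le(16k)^{1/(k+1)}\le4$. Thus $T=\pi y_1(k+1)/(2\sigma)$ lies in $[T_3,4\pi T_3]$.

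For $\omega\in[T,T+1]$, the argument of the sine lies in $[\pi y_1/2,\ \pi/2+1/(k+1)]$. Hence
$$|\tilde\nu(\omega)|\ge\min\Big\{y_1,\ \cos\frac1{k+1}\Big\}^{k+1}\ge\tfrac34\,y^{2m}.$$

*Case 2: $k=2m$ and $y\le1/(16k)$.* Take $T=4T_3$ and $D=1/(2T)$, so that $D\ge2\sigma$. Put $h=\sigma^2/(mD)$, so that $mh\le D/4$. Consider the $k+2$ points $jh$ and $D-jh$, $0\le j\le m$. At each of them, $z(D-z)\le mhD=\sigma^2$.

Let $\nu_0$ be the divided difference of order $k+1$ on these points. It annihilates polynomials of degree at most $k$. Its mass at $z$ is $1/\prod_{z'\ne z}(z-z')$, so its total variation is at most
$$2\cdot\frac{2^m}{m!\,h^m}\Big(\frac2D\Big)^{m+1}\le\frac{4(4e)^m}{\sigma^kD}\le\frac{4^{k+1}}{\sigma^kD}.$$
By the mean value theorem for divided differences,
$$\int\sin(\omega z)\,\nu_0(dz)=\pm\frac{\omega^{k+1}\cos(\omega\xi)}{(k+1)!}$$
for some $\xi\in[0,D]$. For $T\le\omega\le2T$ the cosine exceeds $1/2$. Let $\nu$ be $\nu_0$ scaled to have total variation one. Since $(k+1)!\le ek^k$,
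$$|\tilde\nu(\omega)|\ge\frac{(T\sigma/4)^k}{16\,(k+1)!}\ge\frac{y^{2m}}{16e}.\qquad∎$$

For each $b\in(\pi,2\pi]$ there is a real Schwartz function $\chi$ with spectrum in $[-b,b]$ whose integer translates are orthonormal. One takes $\tilde\chi$ smooth, real and even with $\sum_l\tilde\chi(\xi+2\pi l)^2=1$ (Meyer, 1992).

**Fact A.3.** *Let $B\ge1$ and $\omega_0>bB$. The functions*
$$\psi_{j,\varphi}(x)=\sqrt{2B}\,\chi(Bx-j)\cos(\omega_0x+\varphi),\qquad j\in\mathbb Z,\quad\varphi\in\{0,\pi/2\},$$
*are orthonormal, integrate to zero, and have spectrum in $\omega_0-bB\le|\omega|\le\omega_0+bB$. For $t\ge0$, with $g_0$ the point mass at zero,*
$$|\psi_{j,\varphi}*g_t(y)|\le C_\chi\sqrt B\,(1+t\omega_0)^4\,e^{-t^2(\omega_0-bB)^2/2}\,(1+|By-j|)^{-2}.$$
*For $J\ge1$ we also have $\sum_{|j|\le JB}(1+|By-j|)^{-2}\le C_J/(1+y^2)$.*

*Proof.* The claims about the spectrum and the integral are immediate. A product $\chi(Bx-j)\chi(Bx-j')$ has no frequency as large as $2\omega_0$, which gives orthonormality. Next,
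$$|\psi_{j,\varphi}*g_t(y)|\le\frac{\sqrt{2B}}{2\pi}\Big|\int\tilde\chi(\xi)\,e^{-t^2(\omega_0+B\xi)^2/2}\,e^{i\xi(By-j)}\,d\xi\Big|.$$
Bound the integral directly when $|By-j|\le1$, and after two integrations by parts otherwise. The final sum is bounded for all $y$. When $|y|>2J$, it has at most $3JB$ terms, each at most $4/(By)^2$. ∎

## Appendix B. Deferred Proofs

In this appendix $f_0$ is a Cauchy density with scale at least one, chosen so that $\|f_0\|_s\le\delta L$. Since $\log f_0$ is 1-Lipschitz, Jensen's inequality gives
$$f_0*g_t\ge e^{-t}f_0.\tag{12}$$

### B.1 Proof of Lemma 6

We use Assouad's method. Constants here may depend on $\delta$. In Fact A.3 take $b=2\pi$, $B=\lfloor\delta T/(2\pi)\rfloor$ and $\omega_0=(1+2\delta)T$, and write $\psi_j=\psi_{j,0}$. For $\theta\in\{-1,1\}^B$, let
$$f_\theta=f_0+\epsilon\sum_{j=1}^B\theta_j\psi_j,\qquad B\epsilon^2=(1-\delta)^2L^2\{(1+3\delta)T\}^{-2s}.$$
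The perturbation has spectrum in $(1+\delta)T\le|\omega|\le(1+3\delta)T$, so $\|f_\theta\|_s\le L$. Fact A.3 gives
$$\epsilon\sum_j|\psi_j*g_t|\le C\,T^{-s}e^{-t^2T^2/2}f_0\qquad(t\ge0).\tag{13}$$
Taking $t=0$ shows that, for large $T$, $f_\theta$ is a density and $f_\theta\ge f_0/2$.

Label the units in the order in which they are first measured, and put $t_i=\sigma/\sqrt{k_i}\le1$. Given the $X_i$, the likelihood is a product of normal densities and of design factors that do not involve the $X_i$. Integrating out the $X_i$, we find that the likelihood is
$$\prod_{i:\,k_i\ge1}(f_\theta*g_{t_i})(\bar Y_i)$$
times a factor free of $\theta$. Define
$$U_{ij}=\epsilon\,\frac{\psi_j*g_{t_i}}{f_\theta*g_{t_i}}(\bar Y_i),$$
with $U_{ij}=0$ if $k_i=0$. By Bayes' formula, $U_{ij}$ is the conditional expectation of $\epsilon\psi_j(X_i)/f_\theta(X_i)$ given the data. Hence $\mathbb E_\theta U_{ij}=\epsilon\int\psi_j=0$. By (12) and (13), for large $T$,
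$$|U_{ij}|\le\tfrac14,\qquad\sum_jU_{ij}^2\le C\,T^{-2s}e^{-T^2\sigma^2/k_i}.$$

Changing the sign of $\theta_j$ multiplies the likelihood by $\prod_i(1-2\theta_jU_{ij})$. Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, the Kullback–Leibler divergence between the two laws is at most $4\,\mathbb E_\theta\sum_iU_{ij}^2$. Its average over $j$ is at most $Cc_\delta$, which is at most $2\delta^2$ for small $c_\delta$. By Pinsker's inequality, the corresponding total variation distances average at most $\delta$.

For any estimator, let $\hat\theta_j=\epsilon^{-1}\langle f_n-f_0,\psi_j\rangle$. Then $\|f_n-f_\theta\|^2\ge\epsilon^2\sum_j(\hat\theta_j-\theta_j)^2$. Because $(z-1)^2+(z+1)^2\ge2$, the mean of $\mathbb E_\theta(\hat\theta_j-\theta_j)^2$ over the two signs of $\theta_j$ is at least one minus the total variation distance. Averaging over $\theta$ gives risk at least $(1-\delta)B\epsilon^2$. ∎

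### B.2 Proof of Theorem 8

**(ii)** For fixed $\sigma$ we have $T_3\asymp k$. If $k\ge c\log n$, then $T_2\le Ck$, and Theorem 7 bounds the ratio. Along a subsequence with $k/\log n\to0$, we have $\min(T_1,T_2)\asymp\sqrt{k\log n}$. There the ratio is of order $(\log n/k)^s$, which diverges.

**(i)** By passing to subsequences, we may assume that $N=(T_1\tau)^{2s+1}$ has a limit in $[0,\infty]$. Since $R_{\mathrm N}\le R$, it suffices to match an upper bound for $R$ with a lower bound for $R_{\mathrm N}$.

Every cutoff used below satisfies $T^2\tau^2=O(\log n)$. Hence $T\sigma/q\to0$, and eventually $\beta\le e^{-k}\le1/n$. Since $q/k\to1$, Fact A.1 gives
$$V(\omega)\le e^{(1+o(1))\omega^2\tau^2}+o(1)\qquad\text{uniformly for }|\omega|\le T.$$
By Corollary 5, uniformly over the model,
$$\mathbb E\|f_n^W-f\|^2\le\|f^W-f\|^2+\frac{1+o(1)}{2\pi n}\int W^2e^{(1+o(1))\omega^2\tau^2}\,d\omega+O(n^{-2}).\tag{14}$$
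The last term is negligible, because $R_{\mathrm N}\ge cT_1^{-2s}$.

**Case $N\to\infty$.** Take $W=\mathbf 1_{[-T,T]}$ with $T=(1-\delta)T_2$. The middle term of (14), multiplied by $T^{2s}$, is eventually at most $C(\log N)^{s+1/2}N^{-\delta}$, which tends to zero. Thus $R\le\{1+o(1)\}L^2T^{-2s}$.

Conversely, $T_2\to\infty$ and $ne^{-T_2^2\tau^2}\le\tau^{-2s-1}=o(T_2^{2s+1})$. So Lemma 6 eventually applies at $T_2$, for every $\delta$. Letting $\delta\to0$ gives $R\sim R_{\mathrm N}\sim L^2T_2^{-2s}$.

**Case $T_1\tau\to\zeta<\infty$.** We follow the argument of Pinsker (1980). Put
$$G(w)=e^{\zeta^2w^2},\qquad W_0(w)=(1-|w/w_0|^s)_+,\qquad a=\frac{GW_0}{1-W_0},$$
and choose $w_0$ so that $(2\pi)^{-1}\int|w|^{2s}a=L^2$. This condition is equivalent to $L^2w_0^{-2s}=(2\pi)^{-1}\int GW_0(1-W_0)$. Let $\Pi=(2\pi)^{-1}\int GW_0$.

Take $T=w_0T_1$ and $W=W_0(\cdot/T_1)$. Then $\|f^W-f\|^2\le L^2T^{-2s}$. Since $T_1/n=T_1^{-2s}$, (14) gives
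$$R\le\{\Pi+o(1)\}\,T_1^{-2s}.$$

For the lower bound, fix $\delta\in(0,1/4)$ and choose $J\ge1$ with $p=\int_{-J}^Jf_0>1-\delta$. Fix a small $\Delta>0$. Apply Fact A.3 with
$$b=(1+\delta)\pi,\qquad B=\frac{\Delta T_1}{2b},\qquad\omega_0=l\Delta T_1\quad(1\le l<w_0/\Delta).$$
Different integers $l$ give essentially disjoint spectra. We obtain an orthonormal family $\psi_\lambda$, indexed by $\lambda=(l,j,\varphi)$ with $|j|\le JB$. For any numbers $H_l$,
$$\frac1n\sum_\lambda f_0(j/B)H_l=T_1^{-2s}\,\frac{p+o(1)}{1+\delta}\cdot\frac\Delta\pi\sum_lH_l.\tag{15}$$

Let the $\xi_\lambda$ be i.i.d. with a smooth compactly supported density, second moment at most one and Fisher information at most $1+\delta$. A smoothly truncated normal law has these properties. Set
$$f_\theta=f_0+\sum_\lambda\theta_\lambda\psi_\lambda,\qquad\theta_\lambda=(1-2\delta)\{a(l\Delta)f_0(j/B)/n\}^{1/2}\,\xi_\lambda .$$
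By Fact A.3, $|f_\theta-f_0|\le O(T_1^{-s})f_0$ for every possible $\theta$. So $f_\theta$ is a density for large $n$.

We next check (F). We have
$$\|f_\theta-f_0\|_s^2\le\sum_\lambda\theta_\lambda^2\,\{(l+\tfrac12)\Delta T_1\}^{2s}.$$
By (15) and the convergence of Riemann sums, the right side has mean at most $(1-2\delta)^2L^2$ when $\Delta$ is small and $n$ is large. It is a sum of $O(T_1)$ independent terms of size $O(1/T_1)$. Hoeffding's inequality shows that $\|f_\theta\|_s\le L$ outside an event whose probability is exponentially small in $T_1$. We may assume that the estimator has norm at most $(1+L^2)^{1/2}$. That event then contributes $o(T_1^{-2s})$ to the Bayes risk.

The Fisher information for $\theta_\lambda$ is $I_\lambda=n\int(\psi_\lambda*g_\tau)^2/(f_\theta*g_\tau)$. Since $\tau\to0$, (12) gives $f_\theta*g_\tau\ge\{1-o(1)\}f_0$. Since $1/f_0$ is a quadratic polynomial, the decay bound in Fact A.3 gives
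$$\int\frac{(\psi_\lambda*g_\tau)^2}{f_0}=\frac{\|\psi_\lambda*g_\tau\|^2}{f_0(j/B)}+O(1/B).$$
Also $\|\psi_\lambda*g_\tau\|^2\le\exp\{-T_1^2\tau^2(l-\frac12)^2\Delta^2\}$. So for small $\Delta$ and large $n$, uniformly in $\lambda$ and $\theta$,
$$I_\lambda\le\frac{(1+\delta)\,n}{G(l\Delta)\,f_0(j/B)} .$$

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error from below by the reciprocal of the sum of the mean Fisher information and the information of the prior. We apply it to each coordinate, conditionally on the others. Using $1/G+1/a=1/(GW_0)$, we get
$$\mathbb E(\hat\theta_\lambda-\theta_\lambda)^2\ge\frac{(1-2\delta)^2}{1+\delta}\cdot\frac{f_0(j/B)}n\,(GW_0)(l\Delta),$$
where $\hat\theta_\lambda=\langle f_n-f_0,\psi_\lambda\rangle$. Sum over $\lambda$ by (15). Letting $n\to\infty$, then $\Delta\to0$, and then $\delta\to0$ gives $\liminf T_1^{2s}R_{\mathrm N}\ge\Pi$. ∎
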